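\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Theta constants and a $p$-adic Stone--von Neumann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd. Every polarized $p$-divisible group over $\cO_{\mathbb{C}_p}$ defines a minimal Heisenberg-invariant norm on the $p$-adic Schwartz space, and can be recovered from it. In one variable, we show that the growth of an arbitrary invariant norm is described by a probability measure on the Berkovich projective line. Every measure occurs, every atomic measure on the classical points comes from an irreducible completion, and over each Dirac mass at a classical point the norm is unique up to a scalar. The proof uses theta constants and the Hodge--Tate period map.
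\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $C=\mathbb{C}_p$. Let $\cS$ be the space of locally constant, compactly supported functions $\Qp^g\to C$. This is the Schr\"odinger representation of the Heisenberg group of the symplectic space $V=\Qp^g\oplus\Qp^g$. A non-archimedean norm on $\cS$ is \emph{invariant} if translations, and multiplications by smooth characters, are isometries.

With complex coefficients there is only one invariant Hilbert norm, up to a scalar. With coefficients in $C$, Ophir and de Shalit \cite{OdS} proved that the invariant norms $\|f\|_{sup}$ and $\|\widehat f\|_{sup}$ are independent of each other, and asked for a Banach space version of the Stone--von Neumann theorem. Ophir \cite{O} then showed that the sup norm and its conjugates under the symplectic group are minimal and have irreducible completions. These norms are indexed by the Lagrangian subspaces of $V$. Our first result says that they are the rational points of a much larger family.

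\begin{thm}\label{Fock}
To every Lagrangian subspace $z\subset V\otimes C$ is attached an invariant norm $\|\cdot\|_z$, its \emph{Fock norm}, with the following properties.

(i) An invariant norm dominated by $\|\cdot\|_z$ is a constant multiple of it. The completion $\widehat{\cS}_z$ is topologically irreducible.

(ii) If $z\ne z'$, neither of the two norms dominates the other, and $\cS$ is dense in $\widehat{\cS}_z\times\widehat{\cS}_{z'}$.

(iii) The two coordinate Lagrangians give $\|f\|_{sup}$ and $\|\widehat f\|_{sup}$.
\end{thm}

Now let $g=1$, so that $z$ runs over $\mathbb{P}^1(C)$. Let $\bP$ be the Berkovich projective line, $o$ its Gauss point, and $\bH=\bP\setminus\mathbb{P}^1(C)$. The space $\bP$ is a tree. Write $(x|y)$ for the length of the common part of the paths from $o$ to $x$ and to $y$, normalized so that $p^{-(z|z')}$ is the chordal distance between classical points. Put $d(x)=(x|x)$, and for a probability measure $\mu$ on $\bP$ put
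\[
U^\mu(x)=\int_{\bP}(x|y)\,d\mu(y).
\]

\begin{thm}\label{Potential}
There are invariant norms $|\cdot|_x$ $(x\in\bP)$, with $|\cdot|_z$ a multiple of $\|\cdot\|_z$ for $z\in\mathbb{P}^1(C)$, such that every $0\neq f\in\cS$ satisfies
\[
|f|_x=|f|_o\cdot p^{-U^{\mu_f}(x)/2}\qquad(x\in\bP)
\]
for a unique probability measure $\mu_f$. The $\mu_f$ are weakly dense in the space of all probability measures on $\bP$.
\end{thm}

We use the norms $|\cdot|_x$ to measure all the others. For an invariant norm $N$ and $x\in\bH$ let
\[
\kappa_N(x)=\sup_{f\ne0}N(f)/|f|_x .
\]
We say that $N$ has \emph{type} $\mu$ if $\log_p\kappa_N-\frac12(d-U^\mu)$ is bounded on $\bH$. The main theorem is the following.

\begin{thm}\label{Main}
(i) Every invariant norm has a type, and every probability measure on $\bP$ is the type of an invariant norm.

(ii) The masses $\mu(\{z\})$, $z\in\mathbb{P}^1(C)$, of a type of $N$ depend only on the equivalence class of $N$. Every probability measure $\sum m_i\delta_{z_i}$ on $\mathbb{P}^1(C)$, with finite or countable support, is the type of a norm whose completion is topologically irreducible.

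(iii) For $z\in\mathbb{P}^1(C)$, the invariant norms of type $\delta_z$ are exactly the multiples of $\|\cdot\|_z$.
\end{thm}

We add some comments.

\medskip

(i) For $z,z'$ defined over $\Qp$, the minimality and irreducibility in Theorem \ref{Fock} are due to Ophir \cite{O}, and the density for the two coordinate Lagrangians is the main theorem of \cite{OdS}. Our proof is independent of theirs. Theorem \ref{Fock} applies to every finite extension $F$ of $\Qp$, with $g=[F:\Qp]$.

(ii) Over $\mathbb{C}$, a positive complex Lagrangian gives a Bargmann--Fock model, and all these models are isomorphic. Here $z$ is the Hodge--Tate filtration of a $p$-divisible group $G_z$, the dual of $\widehat{\cS}_z$ is the space of bounded sections of a line bundle on $G_z$, and the norm remembers $G_z$. Thus completions of one smooth representation record a filtration, as they do in the $p$-adic local Langlands correspondence.

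(iii) The function $\kappa_N$ is concrete. At the vertices of the Bruhat--Tits tree at even distance from $o$ it is, up to bounded factors, the norm of a Gaussian; see (\ref{eq:gaussian}). Part (i) of Theorem \ref{Main} therefore determines all the ways in which an invariant norm can grow on Gaussians.

(iv) Theorem \ref{Potential} is an uncertainty principle. If $f$ is supported on $p^{-n}\Zp$ and constant modulo $p^n\Zp$, and $z_1,\dots,z_m$ are distinct, then
\[
|f|_{z_1}\cdots|f|_{z_m}\ge c(z_1,\dots,z_m)\,p^{-n}\,|f|_o^m .
\]
This follows from Lemma \ref{spread}, since small discs around the $z_i$ are disjoint.

(v) There is an invariant norm for which the Fourier transform and the $L^2$-normalized dilations are isometries. No invariant norm is preserved by the whole Weil representation. See Corollary \ref{dilations}.

(vi) Theorem \ref{Main} is not a complete list of the irreducible completions. We do not know whether uniqueness holds over atomic measures other than Dirac masses. Theorems \ref{Potential} and \ref{Main} are proved only for $g=1$, and $p=2$ is not treated.

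\medskip

The proof goes as follows. The finite group scheme $G_z[p^{2n}]$ gives an integral model of a finite Heisenberg group, and hence a lattice in $\cS$. Torsion points compute the norm of a function on $G_z$. It follows that $\|f\|_z$ is, up to a scalar, the supremum of \emph{any} bounded matrix coefficient of $f$, which gives Theorem \ref{Fock}.

For $g=1$ we take as matrix coefficient the theta constant of an elliptic curve. This is essentially a modular form of weight $1/2$, so its absolute value is subharmonic on the modular curve. Pushing it forward along the Hodge--Tate period map produces $\mu_f$, and the weight is the $1/2$ in Theorem \ref{Potential}. A dimension count then places the mass of $\mu_f$ wherever we wish. Finally, an identity between Gaussians shows that the norms $|\cdot|_x$ are self-dual up to explicit factors. This carries Theorem \ref{Potential} over to linear forms, and from them to arbitrary invariant norms.

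\medskip

Several ingredients have a history. Proposition \ref{coefficients} is a form of the Stone--von Neumann theorem for finite group schemes, which goes back to Mumford \cite{Mu1}; see also \cite{MB}. The algebraic theta constants are Mumford's as well. Lemma \ref{torsion} is classical for $\mu_{p^\infty}$, where it belongs to the circle of ideas of Fresnel and de Mathan \cite{FM}. Lemma \ref{small} uses Amice's well distributed sequences \cite{Am}, and is the analogue, for a formal group of height two, of the estimate for $(\zeta;\zeta)_n$ in \cite{OdS}. The deep results that we quote are those of Scholze and Weinstein \cite{SW} and of Scholze \cite{Sc}.

\section{The Schr\"odinger representation and the Berkovich line}

\subsection{Definitions}

Let $\cO$ be the ring of integers of $C$ and $\mathfrak m$ its maximal ideal, with $|p|=p^{-1}$ and $\ord p=1$. Fix a character $\psi:\Qp\to C^\times$ with kernel $\Zp$. For $v=(a,b)\in V$ put
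\[
(\rho(v)f)(t)=\psi(b\cdot t+\tfrac12a\cdot b)f(t+a).
\]
With $\langle(a,b),(a',b')\rangle=a\cdot b'-a'\cdot b$ we have
\begin{equation}\label{eq:rho}
\rho(v)\rho(w)=\psi(\tfrac12\langle v,w\rangle)\rho(v+w).
\end{equation}
The representation $\cS$ is irreducible, so an invariant seminorm is either zero or a norm. Let $\ell=0\oplus\Qp^g$ and $\ell'=\Qp^g\oplus0$ be the coordinate Lagrangians.

Let $L=\Zp^{2g}$ and let $\phi_0$ be the characteristic function of $\Zp^g$. As $v$ runs over representatives of $V/L$, the $\rho(v)\phi_0$ form a basis of $\cS$. Let $\|\cdot\|_L$ be the norm for which this basis is orthonormal. A linear form $\lambda$ on $\cS$ is the same as a function $F_\lambda(v)=\lambda(\rho(v)\phi_0)$ on $V$ satisfying
\begin{equation}\label{eq:periodic}
F(v+l)=\psi(-\tfrac12\langle v,l\rangle)F(v)\qquad(l\in L).
\end{equation}

Let $\cS_n$ be the space of vectors fixed by $\rho(p^nL)$. It is spanned by the $\rho(v)\phi_0$ with $v\in p^{-n}L$, and
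\[
\cS=\bigoplus_{v\in V/p^{-n}L}\rho(v)\cS_n .
\]
We call the summands the \emph{blocks} of level $n$, and write $e_n$ for the projection onto $\cS_n$.

The group $K=Sp(L)$ acts on $\cS$ by $\sigma(\gamma)\rho(v)\phi_0=\rho(\gamma v)\phi_0$. Let $K_m$ be its principal congruence subgroup of level $p^m$. Then $K_{2n}$ acts trivially on $\cS_n$. The Fourier transform $\cF f(x)=\int f(y)\psi(x\cdot y)dy$ is $\sigma(\gamma)$ for $\gamma(a,b)=(b,-a)$.

All our normed spaces are of countable type, so the Hahn--Banach theorem holds in them up to a factor $1+\epsilon$ \cite[Ch.~4]{PS}. In particular $N(f)=\sup_{|\lambda|\le N}|\lambda(f)|$, and a proper closed subspace is killed by a non-zero continuous linear form. Dual norms are marked with a star. The letter $c$, and the constants implicit in $\asymp$ and $O(1)$, depend only on $p$.

\subsection{Gaussians and projectors}

In the rest of this section $g=1$. Let $\mathcal{E}$ be the $\cO$-span of the functions $\psi(\alpha t^2+\beta t)$ with $\alpha\in\Zp$, $\beta\in\Qp$. It is a ring.

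\begin{lem}\label{gauss}
There is a non-zero $\varpi\in\cO$ such that, for every $n$, some element of $\varpi^{-1}\mathcal{E}$ agrees with $\phi_0$ on $p^{-n}\Zp$.
\end{lem}

\begin{proof}
For each $m\ge1$ we construct $h_m\in\varpi_m^{-1}\mathcal{E}$, with $\ord\varpi_m=(m+2)p^{-m}$, which is $1$ on $\Zp$ and $0$ where $|t|=p^m$. Since $\sum(m+2)p^{-m}$ converges, $h_1\cdots h_n$ will do.

Let $i$ run over the integers in $(0,p^m)$ prime to $p$, and put
\[
\Pi(t)=\prod_i\bigl(\psi((t-ip^{-m})^2)-1\bigr)\in\mathcal{E}.
\]
This vanishes where $|t|=p^m$. On $\Zp$ the function $W=\psi(p^{-m}t)$ satisfies $W^{p^m}=1$, and the $i$th factor is $(W/\xi_i)^{-2i}-1$, where $\xi_i=\psi(ip^{-2m}/2)$. In the local ring $\cO[W]/(W^{p^m}-1)$ this is a unit times $W-\xi_i$. So it suffices to invert $P(W)=\prod_i(W-\xi_i)$ modulo $W^{p^m}-1$ with denominator $\varpi_m$.

We have $\ord(\xi_i^{p^m}-1)=p^{1-m}/(p-1)\le2p^{-m}$ and
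\[
\ord P'(\xi_i)\le\sum_{0<j<p^m}\frac{p^{\ord j}}{p^{2m-1}(p-1)}=mp^{-m}.
\]
Lagrange interpolation at the $\xi_i$ gives $R\in\varpi_m^{-1}\cO[W]$ such that $P$ divides $1-(W^{p^m}-1)R$. As $P$ is monic and integral, the quotient lies in $\varpi_m^{-1}\cO[W]$. It is the required inverse.
\end{proof}

\begin{prop}\label{projector}
If $N$ is an invariant norm which is also invariant under $\sigma(K_{2k})$, then $N(e_kf)\le cN(f)$ for all $f\in\cS$.
\end{prop}

\begin{proof}
Let $Q$ be multiplication by the characteristic function of $p^{-k}\Zp$. Substitute $p^kt$ for $t$ in Lemma \ref{gauss}, with $n$ large. We find that $Qf$ is a $\varpi^{-1}\cO$-linear combination of functions $\psi(\alpha t^2+\beta t)f$ with $\alpha\in p^{2k}\Zp$. Multiplication by $\psi(\alpha t^2)$ is $\sigma(\gamma)$ for $\gamma(a,b)=(a,b-2\alpha a)$, and $\gamma\in K_{2k}$. Hence $N(Qf)\le|\varpi|^{-1}N(f)$. The same applies to $N\circ\cF$, and $e_k=Q\,\cF Q\cF^{-1}$.
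\end{proof}

\subsection{Potentials}\label{potentials}

We recall what we need from \cite[Ch.~5--8]{BR} and \cite{Th}. The space $\bP$ is compact and metrizable. Let $T$ be the standard coordinate. Let $x^{(t)}$ be the point at distance $\min(t,d(x))$ from $o$ on the path to $x$. The set $B(x,t)=\{y:(x|y)>t\}$ is empty or an open disc of chordal radius $p^{-t}$, and
\begin{equation}\label{eq:layers}
U^\mu(x)=\int_0^\infty\mu(B(x,t))\,dt .
\end{equation}
On $\bH$ the function $U^\mu$ is $1$-Lipschitz for the path metric, and it determines $\mu$. For $x\in\bH$ the number $U^\mu(x)$ is weakly continuous in $\mu$.

A \emph{potential} is a function $\varphi=\mathrm{const}-U^\mu$, with $\mu$ a probability measure. By the Riesz decomposition, $\varphi$ is a potential if and only if $\varphi+\log_p^+|T|$ is subharmonic on $\bP\setminus\{\infty\}$ and $\varphi+\log_p^+|1/T|$ is subharmonic on $\bP\setminus\{0\}$. Hence the maximum of two potentials is a potential. By weak compactness, a limit of potentials which is finite at $o$ agrees with a potential on $\bH$. The same then holds for a supremum or a limit superior.

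\begin{lem}\label{spread}
If $\mu$ is $K_m$-invariant, then $U^\mu$ is continuous on $\bP$ and
\[
0\le U^\mu(x)-U^\mu(x^{(m)})=\int_m^\infty\mu(B(x,t))\,dt\le1 .
\]
\end{lem}

\begin{proof}
Let $t\ge m$. By symmetry we may assume that $B(x,t)$ lies in $\{|T|\le1\}$. It has at least $p^{t-m}$ disjoint translates under $T\mapsto T+a$, $a\in p^m\Zp$. So $\mu(B(x,t))\le p^{m-t}$. This gives the estimate. It also shows that $U^\mu$ is the uniform limit, as $t\to\infty$, of the continuous functions $\int\min((x|y),t)\,d\mu(y)$.
\end{proof}

\section{Fock norms}\label{sec:Fock}

In this section $g$ is arbitrary. The field $C$ may be replaced by any complete algebraically closed extension, and the constructions commute with such extensions.

\subsection{Definition}

By \cite[Theorem B]{SW}, the functor $G\mapsto(T_pG,\operatorname{Lie}G\otimes C)$ is an equivalence between $p$-divisible groups over $\cO$ and pairs consisting of a finite free $\Zp$-module $T_pG$ and a subspace of $T_pG\otimes C(-1)$. Cartier duality corresponds to taking the orthogonal complement. We trivialize the Tate twist by means of $\psi$. A Lagrangian $z\subset V\otimes C$ thus gives a group $G=G_z$ with $T_pG=L$, and the symplectic form gives an isomorphism of $G$ with its dual.

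For $i\le j$ identify $p^iL/p^jL$ with $G[p^{j-i}](C)$. Let $R_{i,j}$ be the coordinate ring of $G[p^{j-i}]$, viewed as a ring of functions on $p^iL$. It is free over $\cO$, and is a finite product of local rings. Restriction $R_{i-1,j}\to R_{i,j}$ is surjective. The inclusion $R_{i,j}\subset R_{i,j+1}$ is faithfully flat, and its image consists of the $p^jL$-periodic elements.

Write $R=R_{-n,n}$. If $H\in R$, then $H(v+w)$ lies in $R\otimes R$. So does $\psi(\frac12\langle v,w\rangle)$, because $p$ is odd. Self-duality means that
\begin{equation}\label{eq:dualbases}
\psi(\langle v,w\rangle)=\sum_ir_i(v)r_i'(w)
\end{equation}
for two $\cO$-bases $(r_i)$ and $(r_i')$ of $R$.

Let $M_n\subset\cS_n^*$ be the set of $\lambda$ for which $F_\lambda$, a function on $p^{-n}L$, lies in $R_{-n,n}$. We identify $\lambda$ with $F_\lambda$.

\begin{lem}\label{generator}
There is a function $u$ on $V$, satisfying (\ref{eq:periodic}), which restricts to a unit of every $R_{-n,n}$. One has $M_n=u\,R_{-n,0}$.
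\end{lem}

\begin{proof}
The factor in (\ref{eq:periodic}) is a unit of $R_{-n,n}\otimes R_{0,n}$, and it is a cocycle because $\psi(\frac12\langle L,L\rangle)=1$. It is therefore a descent datum for the $G[p^n]$-torsor $G[p^{2n}]\to G[p^n]$, and $M_n$ is the resulting invertible $R_{-n,0}$-module. This module is free, and its generators are the elements of $M_n$ which are units of $R_{-n,n}$. So a generator of $M_{n+1}$ restricts to a generator of $M_n$. Units of $R_{-n,0}$ lift to units of $R_{-n-1,0}$, so the generators can be chosen compatibly.
\end{proof}

Let $M=\varprojlim M_n$, a module of linear forms on $\cS$ which surjects onto each $M_n$. Define
\[
\|f\|_z=\sup_{\lambda\in M}|\lambda(f)| .
\]
The unit ball $\Lambda_n$ of $\cS_n$ is the lattice dual to $M_n$, and the unit ball of the dual norm is $M$. We have $\|\phi_0\|_z=1$ and $\|\sigma(\gamma)f\|_{\gamma z}=\|f\|_z$. The norm is invariant, because
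\begin{equation}\label{eq:translate}
F_{\lambda\circ\rho(v)}(w)=\psi(\tfrac12\langle v,w\rangle)F_\lambda(v+w).
\end{equation}

\subsection{Matrix coefficients}

\begin{prop}\label{coefficients}
Sending $f\otimes\lambda$ to the function $v\mapsto\lambda(\rho(v)f)$ gives an isomorphism $\Lambda_n\otimes M_n\simeq R_{-n,n}$.
\end{prop}

\begin{proof}
Let $R=R_{-n,n}$. For $\lambda\in M_n$ the function (\ref{eq:translate}) of $(v,w)$ lies in $R\otimes R$. It satisfies (\ref{eq:periodic}) in $w$, and $M_n$ is saturated in $R$, so it lies in $R\otimes M_n$. Thus the matrix entries of $\rho(v)$ in a basis of $\Lambda_n$ belong to $R$. Let $I\subset R$ be their span, which is the image of our map.

The identity $\rho(w)\rho(v)\rho(-w)=\psi(\langle w,v\rangle)\rho(v)$ shows that $\psi(\langle w,v\rangle)H(v)$ lies in $R\otimes I$ for every $H\in I$. By (\ref{eq:dualbases}), $r_i'H\in I$ for all $i$. So $I$ is an ideal. It contains the unit $u$, which is the image of $\phi_0\otimes u$. The map is therefore surjective, and both sides are free of rank $p^{4gn}$.
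\end{proof}

\subsection{Torsion points}

For $h=(h_m)$ in $\cO(G)=\varprojlim\cO(G[p^m])$ let $\|h\|=\sup_m\|h_m\|$, where $\|h_m\|$ is the norm with unit ball $\cO(G[p^m])$.

\begin{lem}\label{torsion}
The supremum of $|h(x)|$ over the torsion points $x\in G(\cO)$ is $\|h\|$.
\end{lem}

\begin{proof}
Each $G[p^m]$ is a disjoint union of translates of its identity component by $\cO$-points. So we may assume that $G$ is connected, of height at most $2g$. Then $\cO(G)=\cO[[X_1,\dots,X_g]]$ by \cite[Ch.~II]{Me}, and $\|h\|$ is the supremum of the absolute values of the coefficients. For $r<1$ let $|\cdot|_r$ be the Gauss norm of radius $r$. It is multiplicative, and $\|h\|=\sup_r|h|_r$. Since $[p]^*X_i\equiv pX_i$ modulo degree two, there is a constant $c_r$ with $|[p^m]^*X_i|_r\le c_rp^{-m}$ for all $m$. Hence $|b|_r\le c_rp^{-m}\|b\|$ for every $b\in\cO(G)\otimes C$ which vanishes on $G[p^m]$.

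Let $\delta\le\|h\|$ be the supremum in question. Suppose that $p^{2g/j}\delta<\|h\|$ for some integer $j\ge1$. By Fourier inversion, the restriction of $h^{jm}$ to $G[p^m](C)$ is a combination of characters with coefficients of absolute value at most $p^{2gm}\delta^{jm}$. Characters lie in $\cO(G[p^m])$. So $h^{jm}=a+b$, where $\|a\|\le p^{2gm}\delta^{jm}$, the series $b$ vanishes on $G[p^m]$, and $\|b\|\le\|h\|^{jm}$. Therefore
\[
|h|_r^{jm}\le\max\bigl(p^{2gm}\delta^{jm},\ c_rp^{-m}\|h\|^{jm}\bigr).
\]
Take $jm$th roots, let $m\to\infty$, and then let $r\to1$. We obtain
\[
\|h\|\le\max(p^{2g/j}\delta,\ p^{-1/j}\|h\|)<\|h\|,
\]
a contradiction. Hence $\delta=\|h\|$.
\end{proof}

\begin{prop}\label{key}
For every continuous linear form $\lambda$ on $\widehat{\cS}_z$ and every $f\in\widehat{\cS}_z$,
\[
\sup_{v\in V}|\lambda(\rho(v)f)|=\|\lambda\|_z^*\,\|f\|_z .
\]
\end{prop}

\begin{proof}
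By continuity and scaling we may assume that $f\in\Lambda_n$ and $\lambda\in M$. The function $h(v)=\lambda(\rho(v)f)/u(v)$ is $p^nL$-periodic. For $m\ge n$, Proposition \ref{coefficients} shows that its restriction to $p^{-m}L$ lies in $R_{-m,n}$, with norm $\|\lambda|_{\cS_m}\|_z^*\|f\|_z$. So $h$ is an element of $\varprojlim_mR_{-m,n}=\cO(G)$ of norm $\|\lambda\|_z^*\|f\|_z$. Since $|u(v)|=1$ for all $v$, Lemma \ref{torsion} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Fock}}

(i) By Proposition \ref{key}, no non-zero continuous form kills all the translates of a non-zero vector. So $\widehat{\cS}_z$ is topologically irreducible. If $N$ is invariant and dominated by $\|\cdot\|_z$, then
\[
N(f)=\sup_{|\lambda|\le N}\ \sup_v|\lambda(\rho(v)f)|=\|f\|_z\sup_{|\lambda|\le N}\|\lambda\|_z^* .
\]

(ii) Suppose that some $\lambda\ne0$ is continuous for both norms. By Proposition \ref{key} they are proportional, and they are equal because they agree on $\phi_0$. By Proposition \ref{coefficients} the rings $R_{-n,n}$ for $z$ and for $z'$ coincide. So the identity of $L$ comes from an isomorphism $G_z\simeq G_{z'}$, and $z=z'$. If $z\neq z'$ there is thus no such $\lambda$, and both assertions follow from the Hahn--Banach theorem.

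(iii) For $z=\ell\otimes C$ we have $G=(\Qp/\Zp)^g\times\mu_{p^\infty}^g$. The ring $R_{-n,n}$ is generated by the $\cO$-valued functions of $a$ and the characters of $b$. The form $\lambda(f)=f(0)$ has $F_\lambda(a,b)=\psi(\frac12a\cdot b)\phi_0(a)$, so $\|\lambda\|_z^*=1$. Proposition \ref{key} gives $\|f\|_z=\|f\|_{sup}$. The case of $\ell'$ follows on applying $\cF$. \qed

\section{Theta constants}

From now on $g=1$.

\subsection{The Hodge--Tate period map}

Let $X_n$ be the Berkovich space of a connected component of the compact modular curve of level $4p^n$ over $C$. We choose the components compatibly, so that the Weil pairing on $T_pE=L$ is the one given by $\psi$ and $\langle\,,\rangle$. Let $\cX=\varprojlim X_n$, a compact space with an action of $K$, and let $\omega$ be the sheaf of invariant differentials. We use the following results of Scholze \cite[\S III.3]{Sc}; for modular curves see also \cite[\S4.1]{Pa}.

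There is a continuous $K$-equivariant map $\pi:\cX\to\bP$, which sends $E$ to the line $\operatorname{Lie}E\subset V\otimes C$, and there is an equivariant isomorphism $\omega\simeq\pi^*\cO(1)$. Let $Y$ be a connected affinoid in the affine line. For large $n$, $\pi^{-1}(Y)$ is the preimage of an affinoid $Y_n\subset X_n$, and the analytic functions on $\pi^{-1}(Y)$ are uniform limits of functions on the $Y_n$. (This is stated for the unit disc. It extends to larger discs by $GL_2(\Qp)$-equivariance, and then to their rational subsets.)

If $E$ has good reduction, then $E[p^\infty]=G_z$ for $z=\pi(E)$. Conversely, by Serre--Tate theory every $G_z$ is the $p$-divisible group of an elliptic curve over $\cO$, and an automorphism of the $p$-divisible group of the special fibre adjusts the Weil pairing. So every classical fibre of $\pi$ contains a $C$-point of good reduction. In particular $\pi$ is surjective.

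The sheaf $\omega$ carries two continuous $K$-invariant metrics. One, written $|\cdot|$, is pulled back from the standard metric of $\cO(1)$. The other, written $|\cdot|_{int}$, comes from integral differentials. By compactness $|\cdot|\asymp|\cdot|_{int}$.

\begin{lem}\label{push}
If $\Theta\ne0$ is a modular form of weight $k>0$ on some $X_n$, then
\[
\varphi(x)=\frac1k\log_p\max_{\xi\in\pi^{-1}(x)}|\Theta(\xi)|
\]
is a potential.
\end{lem}

\begin{proof}
The function $\varphi$ is upper semicontinuous, since $\cX$ is compact. By symmetry it suffices to show that $\varphi+\log_p^+|T|$ is subharmonic on the affine line. This means that, for $Y$ as above, its difference with any harmonic function on $Y$ attains its maximum on the finite set $\partial Y$. Harmonic functions on $Y$ are uniform limits of functions $\mathrm{const}+\frac1j\log_p|r|$, where $r$ is a rational function invertible on $Y$.

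Let $s$ be the section of $\cO(1)$ with $|s|=1/\max(1,|T|)$. We must show that the analytic function $(\Theta/s^k)^jr^{-k}$ on $\pi^{-1}(Y)$ attains its maximum modulus above $\partial Y$. By approximation, it is enough to show this for a function on $Y_n$. Such a function attains its maximum modulus at a point $y$ of the topological boundary of $Y_n$ in the proper curve $X_n$ \cite[\S2.5]{Be}. Write $y$ as a limit of points outside $Y_n$, lift them to $\cX$, and take a cluster point $\xi$. Then $\xi$ lies above $y$, and $\pi(\xi)$ lies both in $Y$ and in the closure of its complement. So $\pi(\xi)\in\partial Y$.
\end{proof}

\subsection{The theta constant of a Schwartz function}

We follow \cite{Mu1,Mu2}. Let $E$ be an elliptic curve with $T_pE=L$, and let $\mathcal L_n=[p^n]^*\cO(0_E)$, with its canonical section $\mathbf 1$. The theta group scheme of $\mathcal L_n$ is a central extension of $E[p^{2n}]$ by $\mathbb{G}_m$. Its commutator is the Weil pairing; this fixes the sign convention for the latter. The automorphism $[-1]$ induces an involution $\iota$ of the theta group, trivial on $\mathbb{G}_m$. As $p$ is odd, the formula
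\[
\tau(2x)=\tilde x\,\iota(\tilde x)^{-1}\qquad(\tilde x\text{ any lift of }x)
\]
defines a section $\tau$ over $E[p^{2n}]$, as a morphism of schemes. Identify $E[p^{2n}](C)$ with $p^{-n}L/p^nL$. Then $\tau$ satisfies (\ref{eq:rho}) and is compatible with change of $n$. Over $E[p^n]$ it is the descent datum of $\mathcal L_n$, so $\tau(L)$ fixes $\mathbf 1$. Hence
\[
\vartheta(\rho(v)\phi_0)=(\tau(v)\mathbf 1)(0_E)\in\mathcal L_n|_{0_E}=\omega^{-1}
\]
defines a linear map $\vartheta:\cS\to\omega^{-1}$. It is $K$-equivariant by construction. The forms $\vartheta(\rho(v)\phi_0)$ are the Klein forms of \cite[Ch.~2]{KL}.

With $\Delta$ the discriminant, put $\Theta_f=\Delta\,\vartheta(f)^8$. For $f\in\cS_n$ this is a form of weight $4$ on $X_{2n}$. Its $q$-expansion can be computed over $\mathbb{C}$. There $\mathbf 1$ is the odd theta function
\[
\theta(w)=\sum_{r\in\frac12+\mathbb{Z}}(-1)^{r-1/2}q^{r^2/2}e^{2\pi irw},\qquad\theta'(0)=2\pi i\,\eta^3,
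\]
and for $a,b\in2\mathbb{Z}[1/p]$ the corresponding translate takes at $0$ the value
\[
\sum_r(-1)^{r-1/2}q^{(r+a)^2/2}e^{2\pi i(rb+ab/2)} .
\]
Put $t=r+a$ and use $\Delta=\eta^{24}$. For the Tate curve, with its canonical differential and a suitable basis of $T_pE$ in which $\ell$ is the multiplicative part, we obtain
\begin{equation}\label{eq:qexp}
\Theta_f=\Bigl(\sum_{t\in\frac12+\mathbb{Z}[1/p]}\pm f(t)\,q^{t^2/2}\Bigr)^8 ,
\end{equation}
where the sign depends only on $t$. By equivariance, $\Theta_f$ is holomorphic at all the cusps.

\begin{lem}\label{theta}
For every $\xi\in\cX$ we have $|\Theta_f(\xi)|_{int}^{1/8}\le\|f\|_L$. If $z=\pi(\xi)$ is classical, then
\[
\sup_v|\Theta_{\rho(v)f}(\xi)|_{int}^{1/8}\le\|f\|_z,
\]
with equality when $\xi$ is a $C$-point of good reduction.
\end{lem}

\begin{proof}
Suppose first that $\xi$ has good reduction. After extending $C$ we may assume that it is a $C$-point. Trivialize $\omega$ by an integral generator, so that $\Delta$ is a unit. Since $\tau$ is a morphism of schemes over $\cO$, the function $F_\vartheta$ lies in $R_{-n,n}$ for all $n$. It generates the ideal of $E[p^n]$ in $E[p^{2n}]$, so for $n\ge1$ it is non-zero modulo $\mathfrak m$. Thus $\|\vartheta\|_z^*=1$, and Proposition \ref{key} applies. Also $\|f\|_z\le\|f\|_L$.

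Otherwise $\xi$ is a Tate curve or a cusp. After applying an element of $K$, we have $z=\ell$, and $\Theta_f(\xi)$ is a specialization of (\ref{eq:qexp}) with $|q|<1$. Hence $|\Theta_f(\xi)|_{int}^{1/8}\le\|f\|_{sup}=\|f\|_z$.
\end{proof}

\subsection{The norms $|\cdot|_x$}

For $x\in\bP$ define
\[
|f|_x=\sup_{v\in V}\ \max_{\xi\in\pi^{-1}(x)}|\Theta_{\rho(v)f}(\xi)|^{1/8}.
\]
This is an invariant seminorm, and $|\sigma(\gamma)f|_{\gamma x}=|f|_x$ for $\gamma\in K$. By Lemma \ref{theta} we have $|f|_x\le c\|f\|_L$, and $|\cdot|_z\asymp\|\cdot\|_z$ for classical $z$. By Theorem \ref{Fock}, the last two norms are proportional.

\begin{prop}\label{measure}
For $0\ne f\in\cS_n$ there is a unique probability measure $\mu_f$ with $|f|_x=|f|_op^{-U^{\mu_f}(x)/2}$ for all $x\in\bP$. It is $K_{2n}$-invariant. In particular $|f|_x$ is positive and continuous in $x$.
\end{prop}

\begin{proof}
Let $\varphi(x)=2\log_p|f|_x$. Only the class of $v$ in the countable group $V/p^nL$ matters in the supremum, and the forms $\Theta_{\rho(v)f}$ have weight $4$ and are not all zero. By Lemma \ref{push}, $\varphi$ is an increasing limit of potentials $c_j-U^{\mu_j}$, with $c_j$ bounded. Passing to a subsequence, we may assume $\mu_j\to\mu$. Then $\varphi=\varphi(o)-U^\mu$ on $\bH$. The function $\varphi$ is $K_{2n}$-invariant, hence so is $\mu$.

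Let $z$ be classical, and let $\nu$ be the invariant probability measure on its $K_{2n}$-orbit. By Lemma \ref{spread}, $U^\nu$ is continuous. Monotone convergence and Fubini's theorem give
\[
\varphi(z)=\int\varphi\,d\nu=\lim_j\Bigl(c_j-\int U^\nu d\mu_j\Bigr)=\varphi(o)-\int U^\mu d\nu=\varphi(o)-U^\mu(z).
\]
The last assertion follows from Lemma \ref{spread}.
\end{proof}

\section{Invariant norms and the Main Theorem}

\subsection{An explicit form of $|\cdot|_x$}

\begin{prop}\label{blocks}
Let $x\in\bH$ and $k=\lceil d(x)/2\rceil$, and let $z$ be a classical point with $(x|z)\ge d(x)-1$. Then
\[
|f|_x\asymp\max_{v\in V/p^{-k}L}\|e_k\rho(v)f\|_z .
\]
In particular $|\cdot|_o\asymp\|\cdot\|_L$.
\end{prop}

\begin{proof}
The group $K_{2k}$ fixes $x$, so Proposition \ref{projector} applies to $|\cdot|_x$. Since $f=\sum_v\rho(-v)e_k\rho(v)f$, we get $|f|_x\asymp\max_v|e_k\rho(v)f|_x$. For $f\in\cS_k$, Proposition \ref{measure} and Lemma \ref{spread} give $|f|_z\asymp|f|_{z^{(2k)}}$. The distance from $x$ to $z^{(2k)}$ is at most $4$, so $|f|_x\asymp|f|_z\asymp\|f\|_z$.
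\end{proof}

Let $\mathcal B_x$ be an $\cO$-basis of the unit ball $\Lambda_k$ of $\|\cdot\|_z$ in $\cS_k$. The vectors $\rho(v)b$, for $v\in V/p^{-k}L$ and $b\in\mathcal B_x$, form an orthonormal basis for the norm on the right in Proposition \ref{blocks}. So for every invariant seminorm $N$ and every linear form $\lambda$,
\begin{equation}\label{eq:basis}
\kappa_N(x)\asymp\max_{b\in\mathcal B_x}N(b),\qquad|\lambda|_x^*\asymp\max_{b\in\mathcal B_x}\sup_v|\lambda(\rho(v)b)| .
\end{equation}
For $x=\ell^{(2k)}$ we may take for $\mathcal B_x$ the translates of $1_{p^k\Zp}$. By equivariance,
\begin{equation}\label{eq:gaussian}
\kappa_N\bigl((\gamma\ell)^{(2k)}\bigr)\asymp N\bigl(\sigma(\gamma)1_{p^k\Zp}\bigr)\qquad(\gamma\in K,\ k\ge0).
\end{equation}

\subsection{Prescribing the measure}

\begin{lem}\label{small}
Let $z\in\mathbb{P}^1(C)\setminus\mathbb{P}^1(\Qp)$ and $0\le k<p^{2n}$. There is a subspace of $\cS_n$, of codimension at most $k$, on which
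\[
\|f\|_z\le p^{1-nk/p^{2n}}\|f\|_L .
\]
\end{lem}

\begin{proof}
As $z$ is not rational, $G=G_z$ is a formal group of height two. Let $t$ be a parameter, so that $R_{-n,0}$ is a quotient of $\cO[t]$. Let $A=G[p^n](C)$. The sets $A_r=\{a\in A:\ord t(a)\ge r\}$ form a finite chain of subgroups, and $\ord(t(a)-t(a'))=\ord t(a-a')$. The linear coefficient of $[p^n]$ is $p^n$, so $\sum_{a\neq0}\ord t(a)=n$. The case $n=1$, together with $\ord t(a)\le\ord t(pa)$, shows that $\ord t(a)\le1$ for all $a\ne0$.

Enumerate $A$ as $a_0,a_1,\dots$ by mixed radix expansion along the chain, with the coarsest quotient as the fastest digit. Then $a_0,\dots,a_{k-1}$ meet every coset of $A_r$ at least $\lfloor k|A_r|p^{-2n}\rfloor$ times. Let $P=\prod_{i<k}(t-t(a_i))$. For every $a\in A$,
\[
\ord P(t(a))\ge\int_0^1\bigl(k|A_r|p^{-2n}-1\bigr)\,dr\ge nkp^{-2n}-1 .
\]
Now let $f\in\cS_n$ be killed by the $k$ linear forms $ut^j$, $0\le j<k$. By Lemma \ref{generator} and division by $P$, every $\lambda\in M_n$ agrees on $f$ with a form $uQP$, where $Q\in\cO[t]$. Hence $|\lambda(f)|\le\|f\|_L\max_a|P(t(a))|$.
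\end{proof}

\begin{proof}[Proof of Theorem \ref{Potential}]
By Proposition \ref{measure} only the density remains. The non-rational classical points are dense in $\bP$. So it suffices to approximate $\mu=\sum m_i\delta_{z_i}$, a finite sum over distinct such points with $m_i>0$.

Apply Lemma \ref{small} at $z_i$ with $k_i=\lceil m_ip^{2n}\rceil-1$. Since $\sum k_i<p^{2n}=\dim\cS_n$, the subspaces have a common non-zero vector $f_n$. Put $\mu_n=\mu_{f_n}$. As $|f_n|_o\asymp\|f_n\|_L$, we obtain
\[
U^{\mu_n}(z_i)\ge2m_in-O(1).
\]
For fixed $t$, (\ref{eq:layers}) and Lemma \ref{spread} give
\[
U^{\mu_n}(z_i)\le t+2n\,\mu_n(B(z_i,t))+1 .
\]
So $\liminf_n\mu_n(B(z_i,t))\ge m_i$ for all $i$ and $t$. These discs form a basis of neighbourhoods of $z_i$, and $\sum m_i=1$. Hence $\mu_n\to\mu$.
\end{proof}

\subsection{Duality}

Let $\cS'$ be the space of linear forms $\lambda$ such that $\lambda=\lambda e_n$ for some $n$. With the action $\lambda\mapsto\lambda\circ\rho(-v)$, it is the Schr\"odinger representation for $\psi^{-1}$. Everything above applies to it, with the same groups $G_z$. We mark its norms with a prime.

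\begin{lem}\label{duality}
Let $x\in\bH$. For $\lambda\in\cS'$ we have $|\lambda|_x^*\asymp p^{d(x)/2}|\lambda|_x'$. For an arbitrary linear form $\lambda$ on $\cS$,
\[
|\lambda|_x^*\asymp p^{d(x)/2}\limsup_n|\lambda e_n|_x' .
\]
\end{lem}

\begin{proof}
Let $k$ and $z$ be as in Proposition \ref{blocks}. Up to constants, $|\cdot|_x$ and $|\cdot|_x'$ are maxima over the blocks of level $k$, and these blocks are dual to each other. For $n\ge k$ the projector $e_n$ keeps some of the blocks and kills the others. So it is enough to prove that $\|\lambda\|_z^*=p^k\|\lambda\|_z'$ on $\cS_k'=\cS_k^*$.

Regard $f\in\cS_k$ as a linear form on $\cS_k'$. Its function $F_f'(v)$ is the coefficient of $\rho(v)\phi_0$ in $f$. Hence
\[
\lambda(f)=\sum_{v\in p^{-k}L/L}F_\lambda(v)F_f'(v).
\]
With $A=R_{-k,0}$ we have $M_k=uA$ and $M_k'=u^{-1}A$. Each local factor of $A$ is $\cO[t]/(P)$, where $P$ is the distinguished polynomial of $[p^k]$ on the identity component of $G$. The derivative of $[p^k]$ is $p^k$ times a unit. So the dual of $A$ for the trace form is $p^{-k}A$ (cf.\ \cite[\S2.2]{Ta}). The unit ball of $\|\cdot\|_z'$, which is the lattice dual to $M_k'$, is therefore $p^{-k}M_k$.
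\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Main}}

For a probability measure $\mu$ write $w_\mu(x)=p^{(d(x)-U^\mu(x))/2}$.

\smallskip

\emph{Every norm has a type.} Let $N$ be an invariant norm. For $x\in\bH$ put
\[
\varphi(x)=2\sup_{0\neq|\lambda|\le N}\ \limsup_n\ \log_p|\lambda e_n|_x' .
\]
By the Hahn--Banach theorem, $\kappa_N(x)=\sup_{|\lambda|\le N}|\lambda|_x^*$. So Lemma \ref{duality} gives $\kappa_N\asymp p^{(d+\varphi)/2}$. At $x=o$, (\ref{eq:basis}) gives $p^{\varphi(o)/2}\asymp N(\phi_0)$. When $\lambda e_n\ne0$, the function $2\log_p|\lambda e_n|'_x$ is a potential, by Proposition \ref{measure} applied to $\cS'$. By section \ref{potentials}, $\varphi$ agrees with a potential on $\bH$. We have found a measure $\mu$ with
\begin{equation}\label{eq:type}
\kappa_N\asymp N(\phi_0)\,w_\mu .
\end{equation}
It will matter that the constants here do not depend on $N$.

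\smallskip

\emph{Every measure is a type.} Given $\mu$, Theorem \ref{Potential} provides $\lambda_j\in\cS'$ with $\mu_{\lambda_j}\to\mu$. Scale them so that $1\le|\lambda_j|_o'\le p$. By Lemma \ref{duality}, $\limsup_j|\lambda_j|_x^*\asymp w_\mu(x)$ for every $x\in\bH$. Put
\[
N(f)=\limsup_j\ \sup_v|\lambda_j(\rho(v)f)| .
\]
This is an invariant seminorm, bounded by $c|f|_o$. The sets $\mathcal B_x$ are finite, so (\ref{eq:basis}) gives $\kappa_N(x)\asymp\limsup_j|\lambda_j|_x^*\asymp w_\mu(x)$. Thus $N$ is non-zero, hence a norm, and it has type $\mu$. This proves (i).

\smallskip

\emph{The masses.} For classical $z$, (\ref{eq:layers}) gives
\begin{equation}\label{eq:mass}
\mu(\{z\})=\lim_{t\to\infty}U^\mu(z^{(t)})/t .
\end{equation}
Suppose that $N_1$ has type $\mu_1$ and is dominated by a norm of type $\mu$. Then $U^\mu-U^{\mu_1}$ is bounded above on $\bH$, so $\mu_1(\{z\})\ge\mu(\{z\})$. In particular the masses depend only on the equivalence class of the norm. If $\mu$ is carried by countably many classical points, it follows that $\mu_1=\mu$.

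\smallskip

\emph{Irreducible completions.} Let $\mu$ be carried by countably many classical points. Let $N_\mu$ be the supremum of all the invariant norms $N$ with $\kappa_N\le w_\mu$. These are bounded by $|\cdot|_o$, and by (i) one of them has type $\mu$. So $N_\mu$ is an invariant norm of type $\mu$. Let $B$ be its completion.

Let $W\subset B$ be a proper closed invariant subspace, and let $N_W$ be the seminorm on $\cS$ induced from $B/W$. It is non-zero, hence a norm, and $N_W\le N_\mu$. By the previous paragraph, (\ref{eq:type}) holds for $N_W$ with the same measure $\mu$. The definition of $N_\mu$ then gives
\[
N_W\le c\,N_W(\phi_0)\,N_\mu .
\]
The quotient map $B\to B/W$ has norm $1$, so $N_W(\phi_0)\ge1/c$. Thus $\phi_0$ is at distance at least $1/c$ from every proper closed invariant subspace. The closure of the union of a chain of such subspaces is therefore proper. By Zorn's lemma there is a maximal one, $W$. Then $N_W$ has type $\mu$, and its completion $B/W$ is topologically irreducible. This proves (ii).

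\smallskip

\emph{Dirac masses.} If $N$ has type $\delta_z$, then $\kappa_N(z^{(t)})$ is bounded in $t$. Since $|f|_{z^{(t)}}\to|f|_z$, the norm $N$ is dominated by $\|\cdot\|_z$. By Theorem \ref{Fock} it is a multiple of $\|\cdot\|_z$.

Conversely, $|f|_z\le|f|_{z^{(t)}}$ for all $t$. So for $N=|\cdot|_z$ we have $\kappa_N(z^{(t)})\le1$. By (\ref{eq:mass}), a type of $N$ has mass $1$ at $z$. This proves (iii). \qed

\subsection{Dilations}

Let $(Df)(t)=f(t/p)$. Up to roots of unity, the Weil representation of the metaplectic cover of $SL_2(\Qp)$ contains the operators $\sigma(K)$ and $\sqrt p\,D$.

\begin{cor}\label{dilations}
(i) Let $s\in\mathbb{R}$. There is an invariant norm with $N(Df)=p^sN(f)$ for all $f$ if and only if $0\le s\le1$. For $s=1/2$ it can be chosen so that $\cF$, and the dilations by $\Zp^\times$, are isometries.

(ii) No invariant norm is preserved by the Weil representation.
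\end{cor}

\begin{proof}
(i) The function $\phi_0$ is a sum of translates of $D\phi_0$, and $pD\phi_0$ is a sum of modulations of $\phi_0$. This gives $0\le s\le1$.

Conversely, take a norm $N_0$ of type $(1-s)\delta_\ell+s\delta_{\ell'}$. Apply (\ref{eq:gaussian}) at $\ell$ and at $\ell'$, using $\cF1_{p^k\Zp}=p^{-k}1_{p^{-k}\Zp}$. We find that $p^{-ks}N_0(1_{p^k\Zp})$ is bounded for $k\in\mathbb{Z}$. So the supremum $N$ of the invariant seminorms which satisfy
\[
N(1_{p^k\Zp})\le p^{ks}\qquad\text{for all }k\in\mathbb{Z}
\]
is a norm. It is finite because these seminorms are bounded by $\|\cdot\|_L$. The set of conditions is preserved by $N\mapsto p^{-s}N\circ D$ and by dilations by units. When $s=1/2$ it is also preserved by $N\mapsto N\circ\cF$.

(ii) Such a norm would satisfy $N(\sigma(\gamma)1_{p^k\Zp})=p^{k/2}N(\phi_0)$ for all $\gamma\in K$. By (\ref{eq:gaussian}) and (\ref{eq:mass}), its type would have mass $1/2$ at every point of $\mathbb{P}^1(\Qp)$. This is impossible for a probability measure.
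\end{proof}

\begin{thebibliography}{OdS}

\bibitem[Am]{Am} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964), 117--180.

\bibitem[BR]{BR} M. Baker, R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, AMS, 2010.

\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, AMS, 1990.

\bibitem[FM]{FM} J. Fresnel, B. de Mathan, \emph{Alg\`ebres $L^1$ $p$-adiques}, Bull. Soc. Math. France 106 (1978), 225--260.

\bibitem[KL]{KL} D. Kubert, S. Lang, \emph{Modular units}, Grundlehren 244, Springer, 1981.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).

\bibitem[Mu1]{Mu1} D. Mumford, \emph{On the equations defining abelian varieties I, II}, Invent. Math. 1 (1966), 287--354, and 3 (1967), 75--135.

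\bibitem[Mu2]{Mu2} D. Mumford, with M. Nori and P. Norman, \emph{Tata lectures on theta III}, Progr. Math. 97, Birkh\"auser, 1991.

\bibitem[O]{O} A. Ophir, \emph{On the rigidity of invariant norms on the $p$-adic Schr\"odinger representation}, Ann. Inst. Fourier 75 (2025), 1555--1601.

\bibitem[OdS]{OdS} A. Ophir, E. de Shalit, \emph{$q$-binomials and non-continuity of the $p$-adic Fourier transform}, arXiv:1607.03670.

\bibitem[Pa]{Pa} L. Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022), e7.

\bibitem[PS]{PS} C. Perez-Garcia, W. Schikhof, \emph{Locally convex spaces over non-Archimedean valued fields}, Cambridge Univ. Press, 2010.

\bibitem[Sc]{Sc} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066.

\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Moduli of $p$-divisible groups}, Cambridge J. Math. 1 (2013), 145--237.

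\bibitem[Ta]{Ta} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Th]{Th} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Universit\'e de Rennes 1, 2005.

\end{thebibliography}

\end{document}
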